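\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\SN{\mathcal S^N}
\newcommand\KK{\mathcal K}
\newcommand\GG{\mathcal G}
\newcommand\EE{\mathcal E}
\newcommand\NN{\mathcal N}
\newcommand\bA{\mathbf A}
\newcommand\bD{\mathbf D}
\newcommand\bP{\mathbf P}
\newcommand\one{\mathbf 1}
\newcommand\cs{\mathsf c}
\newcommand\sn{\mathsf s}
\newcommand\sq{\mathsf q}
\newcommand\sz{\mathsf z}
\newcommand\sk{\mathsf k}
\newcommand\sh{\mathsf h}
\newcommand\eps{\varepsilon}
\newcommand\step[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ent{Ent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

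\title[Sharp propagation of chaos for the Landau equation]
{Sharp propagation of chaos and entropy production for the Landau master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conservative particle system of the spatially homogeneous Landau
equation for Maxwellian molecules. For initial densities in $L^p$ with eight
moments, we prove that the $k$-particle marginal is within relative entropy
$Ck^2/N^2$ of the tensorised solution, uniformly in time. With six moments we
obtain the optimal uniform in time rates $N^{-1/2}$ for Wasserstein chaos and
$N^{-1}$ for entropic chaos. We also prove Cercignani's conjecture for the master
equation, uniformly in $N$, for Maxwellian molecules and hard potentials. In the
Maxwellian case the best constant tends to $2(d-1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

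Kac's program \cite{Kac,MM} has two parts. One first derives a spatially
homogeneous kinetic equation from a conservative $N$-particle Markov process.
One then recovers its trend to equilibrium from estimates on the process that do
not deteriorate with $N$. We look for the optimal form of both parts for the Landau
equation for Maxwellian molecules in dimension $d\ge2$,
\begin{equation}\label{landau}
\partial_tf=\nabla\cdot\int a(v-v_*)\big(f(v_*)\nabla f(v)-f(v)\nabla f(v_*)\big)\,dv_*,
\qquad a(z)=|z|^2I-z\otimes z .
\end{equation}
The law of the corresponding process \cite{KL,Car} solves the master equation
\begin{equation}\label{master}
\partial_tF^N=G^NF^N,\qquad
G^N=\frac1N\sum_{i<j}(\nabla_i-\nabla_j)\cdot a(v_i-v_j)(\nabla_i-\nabla_j).
\end{equation}
It preserves the Boltzmann sphere $\SN=\{\sum v_i=0,\ \sum|v_i|^2=dN\}$ and the
uniform probability measure $\gamma^N$ on it.

\subsection{Known results}
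Carrapatoso \cite{Car} proved four estimates on $\SN$. Wasserstein chaos and
entropic chaos propagate uniformly in time, with rates $N^{-\epsilon}$ (where
$\epsilon<1/972$ if $d=3$). The Wasserstein distance to $\gamma^N$ and the relative
entropy, both divided by $N$, decay polynomially in time, uniformly in $N$.

For $d=3$, Fournier and Guillin \cite{FG}, building on Rousset \cite{Rou}, bounded
the mean squared $W_2$ distance between the empirical measure and $f_t$ by
$N^{-1/3+\epsilon}$, uniformly in time. The closest work to ours is that of Feng, Liu and
Wang \cite{FLW}, which follows \cite{CFGJW}. For $d=3$ and tensorised data they prove
\[
\sup_{t\ge0}\frac1NH(F^N_t|f_t^{\otimes N})\le C_\epsilon N^{-1/2+\epsilon},
\]
assuming a Gaussian upper bound on $f_0$, bounds on three derivatives of
$\log f_0$, and a weighted $L^2$ bound. Their relaxation estimate is algebraic. For the
Coulomb potential, Feng and Wang \cite{FW} bound the same normalised entropy by
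$CN^{-1}e^{Ct\sqrt{\log N}}$.

The rate $k^2/N^2$ for the entropy of $k$-particle marginals was discovered by Lacker
\cite{Lac} for mean-field diffusions with additive noise. See \cite{LL} for uniformity in
time and \cite{GGP} for non-constant diffusion coefficients. These works concern
independent noises, whereas the noise in \eqref{master} is correlated and degenerate.

Linear inequalities between entropy and entropy production (Cercignani's
conjecture) are known for the limit Landau equation, with constants or hypotheses
depending on the density \cite{DV,Des}. For Kac's jump process with Maxwellian rates no
such inequality holds uniformly in $N$ \cite{Ein}. We know of no earlier one for
\eqref{master}.

\subsection{Main results}
Throughout, $f_0$ is a probability density with zero momentum and energy $d$, and
$f_t$ solves \eqref{landau}. We denote by $\gamma$ the standard Gaussian density,
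by $\mathbf P_q$ the probability measures with a finite moment of order $q$, by
$\Pi_k$ the $k$-particle marginal, and by $H(\cdot|\cdot)$ the relative entropy. On
$\R^{dN}$, the distance $W_1$ has cost $\sum|v_i-w_i|$ and $W_2$ has Euclidean cost.

\subsubsection*{Initial data}
We use either $f_0^{\otimes N}$ or the conditioned product
\[
[f^{\otimes N}]=\frac{(f/\gamma)^{\otimes N}}{Z_N(f)}\,\gamma^N,\qquad
Z_N(f)=\int(f/\gamma)^{\otimes N}d\gamma^N .
\]
In the next two theorems $p>1$ is arbitrary, the positive constants $c,C,N_0$ depend only
on $d,p,f_0$, and the estimates hold \emph{for all $t\ge0$ and $N\ge N_0$}.

\begin{thm}\label{thm1}
Let $f_0\in\mathbf P_6\cap L^p$ and $F^N_0=[f_0^{\otimes N}]$. Then:
\begin{enumerate}[(1)]
\item $\displaystyle\frac c{\sqrt N}\le\frac{W_1(F^N_t,f_t^{\otimes N})}N\le\frac C{\sqrt N}$;
\item $H(F^N_t|[f_t^{\otimes N}])\le C$ and
$\displaystyle\Big|\frac1NH(F^N_t|\gamma^N)-H(f_t|\gamma)\Big|\le\frac CN$;
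\item $\displaystyle\Big(\frac{W_1(F^N_t,\gamma^N)}N\Big)^2+\frac1NH(F^N_t|\gamma^N)
\le Ce^{-\lambda_Nt}$, where $\inf_N\lambda_N>0$ and $\lambda_N\to2(d-1)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $f_0\in\mathbf P_8\cap L^p$.
\begin{enumerate}[(1)]
\item If $F^N_0=[f_0^{\otimes N}]$, then for $1\le k\le N/2$,
\[
c\,\frac{(k-1)^2}{N^2}\le H(\Pi_kF^N_t|f_t^{\otimes k})\le C\,\frac{k^2}{N^2}.
\]
\item If $F^N_0=f_0^{\otimes N}$, the same upper bound holds for $1\le k\le N$.
Moreover $W_2(F^N_t,f_t^{\otimes N})\le C$.
\end{enumerate}
\end{thm}

For $F=h\gamma^N$ with $h$ smooth and positive, the entropy production for the
kernel $|z|^\nu a(z)$ is
\[
D^N_\nu(F)=\frac1N\sum_{i<j}\int|v_i-v_j|^\nu\,a(v_i-v_j):
\big((\nabla_i-\nabla_j)\log h\big)^{\otimes2}\,dF .
\]

\begin{thm}\label{thm3}
Let $0\le\nu<2$, and let $\lambda_{N,\nu}$ be the best constant in
$D^N_\nu(F)\ge\lambda_{N,\nu}H(F|\gamma^N)$, over all such probability measures $F$,
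symmetric or not. Then $\inf_{N\ge2}\lambda_{N,\nu}>0$. Moreover
$\lambda_N:=\lambda_{N,0}$ tends to $2(d-1)$ as $N\to\infty$.
\end{thm}

Theorem~\ref{thm1} gives the optimal form of the four estimates of \cite{Car}. It
assumes only what \cite{Car} assumes for the Wasserstein estimates; the finite Fisher
information required there for the entropic ones is not needed.
Remark~\ref{rem:opt} shows that the rate $1/N$ in Theorem~\ref{thm1} (2) is attained,
and that eight moments are necessary in Theorem~\ref{thm2} (1).

For $k=N$, Theorem~\ref{thm2} (2) replaces the rate $N^{-1/2+\epsilon}$ of \cite{FLW}
by $N^{-1}$, with no smoothness or Gaussian bound on $f_0$. For $d=3$, its $W_2$
estimate and \cite{FG2} replace the rate $N^{-1/3+\epsilon}$ of \cite{FG} by the rate
$N^{-1/2}$ of independent samples.

Our chaos estimates concern Maxwellian molecules only, and we do not determine
$\lambda_N$ for finite $N$.

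\subsection{Strategy}
The generator $G^N$ commutes with the Laplacian of $\SN$ and dominates a multiple
of it outside a very small set. So $F^N_T$ is, up to a negligible measure, the law of a
process $X$ with less noise, followed by the heat flow on the sphere. Likewise
$f_T^{\otimes N}$ is the law of independent processes $Y^i$ followed by the
Ornstein--Uhlenbeck flow. We couple $X$ and $Y$ so that the difference of the first $k$
components has size $\sqrt{k/N}$, while its conditional mean given the data of these $k$
particles has size $k/N$. The two smoothing flows turn these bounds into entropy
estimates. Theorem~\ref{thm3} is proved by localising in the empirical covariance matrix.

Several ingredients are borrowed. Commutation with the heat flow was used for Kac's
model by Villani \cite{VilC}, and the structure of the limit equation is from \cite{VilM}.
Couplings for \eqref{master} appear in \cite{FG}. Passing from couplings to entropy by
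smoothing is the principle behind log-Harnack inequalities; its combination with weak and
strong errors is developed in \cite{AC}. The Gaussian approximation of spherical
marginals goes back to \cite{DF}. Coercivity of the entropy production on configurations
with good empirical moments is exploited in \cite{FW}.

\subsection{Organisation of the paper}
Section~\ref{sec:model} collects properties of the two equations, and
Section~\ref{sec:coupling} constructs the coupling. Section~\ref{sec:local} treats the
marginals. Section~\ref{sec:ent} treats the full law and proves Theorem~\ref{thm1}
(1)--(2) and Theorem~\ref{thm2}. Section~\ref{sec:lsi} proves Theorem~\ref{thm3} and
Theorem~\ref{thm1} (3).

\section{The Landau model}\label{sec:model}

Until the end of Section~\ref{sec:ent}, $N$ is large, $1<p\le2$, and we are in one of two
cases:
\begin{itemize}
\item[(S)] $f_0\in\mathbf P_6\cap L^p$ and $F^N_0=[f_0^{\otimes N}]$; we set $\pi^N=\gamma^N$.
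\item[(T)] $f_0\in\mathbf P_8\cap L^p$ and $F^N_0=f_0^{\otimes N}$; we set $\pi^N=\gamma^{\otimes N}$.
\end{itemize}
We write $F^N_t=h_t\pi^N$. Matrices carry the Hilbert--Schmidt norm $|\cdot|$, and
$\|\cdot\|_q$ is the $L^q$ norm of a random variable. We use
$H(\mu|\mu')=\int\log(d\mu/d\mu')\,d\mu$ for arbitrary finite measures. This functional
is jointly convex and homogeneous, hence subadditive. It is nonincreasing in $\mu'$ and
decreases under Markov kernels.

\subsection{Master equation}
For $V\in\R^{dN}$ let
\[
m=\frac1N\sum v_i,\quad u_i=v_i-m,\quad U=(u_i)_i,\quad
\Sigma=\frac1N\sum u_i\otimes u_i,\quad\theta=\frac{\tr\Sigma}d .
\]
The level sets of $(m,\theta)$ are spheres of dimension $n=d(N-1)-1$, which we call
\emph{leaves}. The projection $\bP$ onto the tangent space has blocks
$(\delta_{ij}-\frac1N)I-u_i\otimes u_j/(dN\theta)$. Let $\Delta_\circ$ be $|U|^2/n$ times
the Laplace--Beltrami operator of the leaf. It has diffusion matrix
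$\frac{dN\theta}n\bP$ and drift $-U$.

Let $R$ run over the matrices $e_\alpha\otimes e_\beta-e_\beta\otimes e_\alpha$,
$\alpha<\beta$. Then $a(z)=\sum_RRz\otimes Rz$, $\sum_RR^2=-(d-1)I$, and
\begin{equation}\label{fields}
G^N=\frac1N\sum_{i<j}\sum_R\big(R(v_i-v_j)\cdot(\nabla_i-\nabla_j)\big)^2 .
\end{equation}
These vector fields generate rotations of $\R^{dN}$ that preserve every leaf. Hence
$e^{tG^N}$ is an average of such rotations, and it commutes with $\Delta_\circ$. The drift
of $G^N$ is $-2(d-1)U$. Since traceless quadratic forms are spherical harmonics,
\begin{equation}\label{GSigma}
G^N\Sigma=-4d(\Sigma-\theta I),\qquad
\Delta_\circ\Sigma=-\tfrac{2(n+1)}n(\Sigma-\theta I).
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $W=(w_i)$ satisfy $\sum w_i=0$, and let $K=\sum u_i\otimes w_i$. Then
\[
\frac1N\sum_{i<j}a(v_i-v_j):(w_i-w_j)^{\otimes2}=\sum_ia(u_i)w_i\cdot w_i+\bA W\cdot W,
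\]
where the symmetric matrix $\bA=\bA(V)$ vanishes on constant vectors and
\begin{equation}\label{defA}
\bA W\cdot W=\sum_i(d\theta I-\Sigma)w_i\cdot w_i
+\frac1N\Big(|K|^2+\frac12|K-K^{\mathsf T}|^2-(\tr K)^2\Big).
\end{equation}
Moreover $(d\theta-\lambda_{\max}(\Sigma))\bP\le\bA\le C\theta\bP$, and
\begin{equation}\label{blocks}
\big|\bA_{ij}-\delta_{ij}(d\theta I-\Sigma)\big|
+\big|\tfrac{dN\theta}n\bP_{ij}-\delta_{ij}\theta I\big|\le C\,\frac{\theta+|u_i||u_j|}N .
\end{equation}
\end{lemma}

\begin{proof}
The array $x_{ij}=Ru_i\cdot w_j$ has zero row and column sums, so
\[
\sum_{i,j}(x_{ii}+x_{jj}-x_{ij}-x_{ji})^2
=2N\sum_ix_{ii}^2+2\Big(\sum_ix_{ii}\Big)^2+\sum_{i,j}(x_{ij}+x_{ji})^2 .
\]
Divide by $2N$ and sum over $R$, using
$\sum_R(Ru\cdot w)(Ru'\cdot w')=(u\cdot u')(w\cdot w')-(u\cdot w')(u'\cdot w)$.
This gives \eqref{defA}. It also shows that $\bA\ge0$ and $\bA U\cdot U=0$, whence
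$\bA=\bP\bA\bP$. Tangent vectors satisfy $\tr K=0$, and the bounds follow from
\eqref{defA}.
\end{proof}

\subsection{Initial data}
Let $\mathsf t(v)=(v,|v|^2-d)$ and $S_l=\sum_{i\le l}\mathsf t(v_i)$. Denote by
$\sq_l=\sq^f_l$ the density of $S_l$ under $f^{\otimes l}$, and by $\Lambda$ the covariance
of $\mathsf t$ under $f$. We need a uniform version of the local limit theorem of
\cite{Car2}.

\begin{lemma}\label{lem:llt}
Let $f$ have zero momentum and energy $d$. There are $l_0,c,C$, depending only on
$d$, $p$ and a bound for $\|f\|_{L^p}+\int|v|^6f$, such that $cI\le\Lambda\le CI$ and, for
$l\ge l_0$,
\[
\Big|l^{\frac{d+1}2}\sq_l(\sqrt l\,y)-\frac{e^{-\Lambda^{-1}y\cdot y/2}}{\sqrt{\det2\pi\Lambda}}\Big|
\le\frac C{\sqrt l},\qquad
\Big|\frac{\sq_l(x)}{\sq_l(0)}-1\Big|\le C\,\frac{1+|x|^2}l .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $\mathsf t$. By Strichartz's inequality
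\cite{Str}, the map $f\mapsto\varphi$ is bounded from $L^2$ to $L^{2(d+2)/d}$. By
interpolation with $L^1\to L^\infty$, we get $\|\varphi\|_{L^j}\le C$ for some even
integer $j$. Thus $|\varphi|^j$ is the characteristic function of a law with bounded
density and variance. Such a law has mass at least $1/2$ on the set
$\{x:1-\cos(\zeta\cdot x)\ge c\min(1,|\zeta|^2)\}$. Hence
$|\varphi(\zeta)|\le e^{-c\min(1,|\zeta|^2)}$, and in particular $\Lambda\ge cI$.

We invert $\varphi(\zeta/\sqrt l)^l$. The region $|\zeta|>\sqrt l$ contributes
$O(e^{-cl})$. On its complement,
\[
|\varphi(\zeta/\sqrt l)^l-e^{-\Lambda\zeta\cdot\zeta/2}|\le Cl^{-1/2}|\zeta|^3e^{-c|\zeta|^2}.
\]
So $l^{(d+1)/2}\sq_l(\sqrt l\,\cdot)$ is the sum of the Gaussian density, a term
$O(l^{-1/2})$ in $C^2_b$, and a term $O(e^{-cl})$ in $L^\infty$. Taylor's formula at $0$
concludes.
\end{proof}

For $N-k\ge l_0$ we have
\begin{equation}\label{marg}
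Z_N(f)=\frac{\sq_N(0)}{\sq^\gamma_N(0)}\in[c,C],\qquad
\Pi_k[f^{\otimes N}]=\varrho_kf^{\otimes k},\qquad
\varrho_k=\frac{\sq_{N-k}(-S_k)}{\sq_N(0)} .
\end{equation}
These identities follow from the coarea formula when the factors are continuous. They
extend by density, since $\sq_l(x)$ is a bounded multilinear form on $L^1\cap L^p$.
Lemma~\ref{lem:llt} and $\int\varrho_kf^{\otimes k}=1$ give
\begin{equation}\label{rho}
\varrho_k\le C\Big(\frac N{N-k}\Big)^{\frac{d+1}2},\qquad
|\varrho_k-1|\le C\min\Big(1,\frac{k+|S_k|^2}N\Big)\quad\text{if }k\le\frac{2N}3 .
\end{equation}
From now on $\varrho_k$ refers to $f_0$ in case (S), and $\varrho_k=1$ in case (T). Put
$\chi_k^2=\int(\varrho_k-1)^2f_0^{\otimes k}$. By Rosenthal's inequality, for $k\le N/2$,
\begin{equation}\label{chi}
\chi_k^2\le C(k/N)^{3/2},\qquad\text{and}\qquad
\chi_k^2\le Ck^2/N^2\quad\text{if }f_0\in\mathbf P_8 .
\end{equation}

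Let $\KK=\{|m|\le1,\ 1/2\le\theta\le2\}$, and define
\[
\varsigma(V)^2=\min_{|e|=1,\ b\in\R}\frac1N\sum_{i>N/2}(v_i\cdot e-b)^2 .
\]
The function $\varsigma$ is $N^{-1/2}$-Lipschitz, and $\varsigma^2\le\lambda_{\min}(\Sigma)$.

\begin{lemma}\label{lem:apriori}
Let $r=\sqrt p$. For all $t\ge0$ and $0<\delta\le1$:
\begin{enumerate}[(i)]
\item $\int(h_t\gamma^{\otimes N})^{r-1}dF^N_t\le C^N$;
\item $F^N_t(\KK^c)\le CN^{-3}$ and $\int(|V|^2-2dN)_+dF^N_t\le CN^{-2}$;
\item $F^N_t(\KK\cap\{\varsigma\le\delta\})\le(C\delta^c)^N$;
\item the particle system satisfies $\|v_1(t)\|_6\le C$ and
$\|v_1(t)-v_1(0)\|_6\le C\sqrt{\min(t,1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integral is nonincreasing in $t$, because the semigroup averages rotations. At
$t=0$ it equals $\int(f_0^r/\gamma)^{\otimes N}d\pi^N$ up to a bounded factor. This is at most
$C^N$. In case (S) we use here the identity for $Z_N$ and the bound on
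$\|\varphi\|_{L^j}$, applied to $f_0^r\in L^1\cap L^r$.

(ii) This is trivial in case (S). In case (T) it follows from the conservation laws and
the Fuk--Nagaev inequality $\Pb(|S_N|>x)\le CNx^{-4}+Ce^{-cx^2/N}$, see \cite{Nag}.

(iii) On $\KK$ we have $\gamma^{\otimes N}\ge C^{-N}$. By (i) and H\"older's inequality,
it suffices to treat the uniform measure on a leaf in $\KK$. Realise it by centring and
normalising a Gaussian vector $\sz$. The centred norm is independent of the direction, and
its square is at most $2dN$ with probability at least $1/2$. So the measure to be estimated is at
most $2\Pb(\varsigma(\sz)\le2\delta)$. Now $N\varsigma(\sz)^2$ is the least eigenvalue of a
Wishart matrix. The diagonal entries of the inverse matrix are reciprocals of $\chi^2$
variables with $\lceil N/2\rceil-d$ degrees of freedom. This gives the bound
$(C\delta)^{N/3}$.

(iv) The first diagonal block of the diffusion matrix is $a(u_1)+d\theta I-\Sigma$. Hence
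\begin{equation}\label{six}
G^N|u_1|^6\le-6(d-1)|u_1|^6+C\theta|u_1|^4 .
\end{equation}
Apply Gronwall's lemma and the Burkholder--Davis--Gundy (BDG) inequality.
\end{proof}

\subsection{Limit equation}
Equation \eqref{landau} has a unique weak solution of finite energy \cite{Gue}. Its
covariance is $\Sigma_t=I+e^{-4dt}(\Sigma_0-I)$. With $\mathcal O=\Delta-v\cdot\nabla$,
the equation is the forward equation of the operator (see \cite{VilM})
\[
\mathcal L[\Sigma_t]=\big(a(v):\nabla^2-(d-1)v\cdot\nabla\big)+(d-1)\mathcal O
-(\Sigma_t-I):\nabla^2 .
\]

We fix a final time $T>0$. \emph{No constant depends on $T$.} Let
$0<\kappa\le\lambda_{\min}(\Sigma_0)/2$ be a constant to be chosen, and set
\begin{gather*}
\eps=\min(T,1),\qquad\kappa_t=\kappa\one_{[T-\eps,T]}(t),\qquad b_t=\int_0^t\kappa_s\,ds,
\qquad\cs=e^{-\kappa\eps},\qquad\sn=\sqrt{1-\cs^2},\\
\widetilde\Sigma_t=I+e^{2b_t}(\Sigma_t-I),\qquad
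A_t=(d-\kappa_t)I-\widetilde\Sigma_t,\qquad\beta_t=2(d-1)-\kappa_t .
\end{gather*}
The matrix $\widetilde\Sigma_t$ is a convex combination of $I$ and $\Sigma_0$, so
$cI\le A_t\le dI$. Once $\kappa$ is fixed, $\sn^2$ is comparable to $\eps$. Consider
\begin{equation}\label{Y}
dY=-\beta_tY\,dt+\sqrt2\sum_RRY\,dB^R+\sqrt2A_t^{1/2}dB,
\end{equation}
where the Brownian motions $B^R$ (scalar) and $B$ (in $\R^d$) are independent.

\begin{lemma}\label{lem:Y}
Let $Y_0\sim f_0$, and let $\sz$ be an independent standard Gaussian vector.
\begin{enumerate}[(i)]
\item $\|Y_T\|_6\le C$ and $\|Y_T-Y_0\|_6\le C\sqrt\eps$. Given $Y_0$ and the $B^R$, the
vector $Y_T$ is Gaussian with covariance at least $c\eps I$.
\item $\cs Y_T+\sn\sz$ has law $f_T$.
\item $\|f_T\|_{L^p}+\int|v|^6f_T+\int e^{\delta|\log f_T|}f_T\le C$ for some $\delta>0$
independent of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous part of \eqref{Y} is solved by $e^{b_t-(d-1)t}$ times a Brownian motion on
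$SO(d)$. Variation of constants gives (i).

The generator of $Y$ is $\mathcal L[\widetilde\Sigma_t]-\kappa_t\mathcal O$. The operator
$\mathcal O$ commutes with rotations, and
$\nabla^2e^{b\mathcal O}=e^{-2b}e^{b\mathcal O}\nabla^2$. Hence
$\mathcal L[\widetilde\Sigma_t]e^{b_t\mathcal O}=e^{b_t\mathcal O}\mathcal L[\Sigma_t]$.
It follows that the laws of $e^{-b_t}Y_t+\sqrt{1-e^{-2b_t}}\,\sz$ solve the forward equation of
$\mathcal L[\Sigma_t]$. They then have covariance $\Sigma_t$ and solve \eqref{landau},
which proves (ii).

For $T\le1$, $f_T$ is obtained from $f_0$ by averaging rotations, bounded dilations and
convolutions. For $T\ge1$ it is uniformly bounded, by (ii). This gives the $L^p$ bound.
Together with the moments, it bounds $\int f_T^{1\pm\delta}$ for small $\delta$.
\end{proof}

\section{The coupling method}\label{sec:coupling}

\subsection{Construction}
Let $X_0=Y_0\sim F^N_0$. Let each $Y^i$ solve \eqref{Y} with its own independent Brownian
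motions $B^{i,R},B^i$. Set $\bA_t=\bA-\kappa_t\frac{dN\theta}n\bP$. With $m,u_i,\Sigma,\bA_t$
evaluated at $X_t$, consider
\begin{equation}\label{X}
dX^i=-\beta_tu_i\,dt+\sqrt2\sum_R\Big(Ru_i\,dB^{i,R}-\frac1N\sum_jRu_j\,dB^{j,R}\Big)
+\sqrt2\sum_j(\bA_t^{1/2})_{ij}\,dB^j .
\end{equation}
We run this equation until the time $\tau$, defined as $0$ if $X_0\notin\KK$ and otherwise as
\[
\tau=\inf\{t\in[T-\eps,T]:\lambda_{\min}(\Sigma(X_t))\le5\kappa\},\qquad\inf\emptyset=\infty.
\]
After $\tau$, the component $X^i$ follows the equation of $Y^i$.

Equation \eqref{X} has a unique strong solution up to $\tau$. Indeed $\bA$ is a
nonnegative quadratic polynomial in $V$, so $\bA^{1/2}$ is Lipschitz
\cite[Theorem 5.2.3]{SV}. On $[T-\eps,\tau]$, the matrix $\bA_t\ge\kappa\bP$ has constant
rank, so its square root is smooth. By Lemma~\ref{lem:symbol}, the generator of $X$ before
$\tau$ is $G^N-\kappa_t\Delta_\circ$. In particular $X$ stays on its leaf until $\tau$.
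The construction commutes with permutations of the particles.

\subsection{Exceptional events}

\begin{lemma}\label{lem:rep}
For $t\le T$ and $\phi\ge0$,
\begin{equation}\label{rep}
\int\phi\,dF^N_t\ge\E\big[\one_{t<\tau}\,e^{b_t\Delta_\circ}\phi(X_t)\big].
\end{equation}
Moreover $\kappa$ can be chosen, independently of $N$ and $T$, so that
\[
\Pb(\tau\le T)+\Pb\big(\tau>T,\ \varsigma(X_T)^2\le6\kappa\big)\le CN^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be smooth and bounded. Since $G^N$ and $\Delta_\circ$ commute, the process
$s\mapsto e^{(t-s)G^N}e^{b_s\Delta_\circ}\phi(X_s)$, stopped at $\tau$, is a nonnegative
martingale. This gives \eqref{rep}.

On a leaf in $\KK$, the flow $e^{b_t\Delta_\circ}$ has mean square displacement
$2(1-e^{-b_t})|U|^2\le4d\kappa N$. So with probability at least $1/2$ it changes
$\varsigma$ by at most $\sqrt{8d\kappa}$. By \eqref{rep} and Lemma~\ref{lem:apriori} (iii),
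\[
\Pb\big(t<\tau,\ \varsigma(X_t)^2\le6\kappa\big)\le2(C\kappa^c)^N,
\]
with $c,C$ independent of $\kappa$. The same bound holds for
$\Pb(X_0\in\KK,\ \varsigma(X_{T-\eps})^2\le6\kappa)$. Fix $\kappa$ such that $C\kappa^c\le1/2$.

Let $g(\Sigma)\in[0,1]$ be smooth, equal to $1$ if $\lambda_{\min}\le5\kappa$ and to $0$ if
$\lambda_{\min}\ge6\kappa$. On $\KK$, the function $(G^N-\kappa\Delta_\circ)g$ is bounded
uniformly in $N$, and it vanishes where $\varsigma^2>6\kappa$. It\^o's formula on
$[T-\eps,T\wedge\tau]$ gives $\Pb(X_0\in\KK,\ \tau\le T)\le C2^{-N}$. We conclude by
Lemma~\ref{lem:apriori} (ii).
\end{proof}

From now on $\kappa$ is fixed. We write $\Omega_0=\{\tau>T\}$ and
$\psi=(f_T/\gamma)^{\otimes N}$. The next lemma allows us to discard the exceptional
events, even when $T$ is very small.

\begin{lemma}\label{lem:exc}
If $0\le\mu\le F^N_T$ has mass $\eta\le CN^{-3}$, then
\[
H(\mu|\tfrac12\psi\pi^N)\le C/N,\qquad
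H(\Pi_k\mu|N^{-2}f_T^{\otimes k})\le Ck/N^2\quad\text{for }k\le N/2 .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality and Lemma~\ref{lem:apriori} (i)--(ii),
\[
H(\mu|\pi^N)\le\frac\eta{r-1}\log\Big(1+\frac{C^N}\eta\Big)
+\int\Big(\frac{|V|^2}2+CN\Big)d\mu\le CN^{-2}.
\]
By \eqref{rho} we have $\Pi_k\pi^N\le C\gamma^{\otimes k}$. So it remains to show that
$\int\log_-f_T(v_i)\,d\mu\le CN^{-2}$ for each $i$. By H\"older's inequality, it suffices
to bound $\log_-f_T$ in $L^3(\Pi_1F^N_T)$.

In the setting of Lemma~\ref{lem:Y}, let
$\mathsf u(x)=\E[|\sz|^2\,|\,\cs Y_T+\sn\sz=x]$, so that $\|\mathsf u\|_{L^3(f_T)}\le C$.
The ratio $f_T(y)/f_T(x)$ is the conditional mean of
$\exp(-|y-x|^2/(2\sn^2)-(y-x)\cdot\sz/\sn)$. Jensen's inequality gives
\[
-\log f_T(y)\le-\log f_T(x)+|y-x|^2/\sn^2+\mathsf u(x)/2 .
\]
Take $y=v_1(T)$, from the true particle system, and $x=\cs Y^1_T+\sn\sz$, with
$Y^1_0=v_1(0)$. Since $\varrho_1\le C$, the law of $x$ is at most $Cf_T$. Also
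$\|y-x\|_6\le C\sqrt\eps$, by Lemmas~\ref{lem:apriori} (iv) and \ref{lem:Y} (i). The
claim follows from Lemma~\ref{lem:Y} (iii).
\end{proof}

\subsection{Strong and weak errors}
The subscript $[k]$ denotes the first $k$ components of a vector, or the upper left
$dk\times dk$ block of a matrix. Let $\omega_i=(X^i_0,(B^{i,R})_R,B^i)$ be the data of
particle $i$, and set
\[
\GG=\sigma(\omega_1,\dots,\omega_k),\qquad\Xi=\{\varrho_k\ge1/2\},\qquad
\xi_t=\one_{t<\tau}\big(m,\ \Sigma(X_t)-\widetilde\Sigma_t\big).
\]
We have $\Pb(\Xi^c)\le2\chi_k^2$. We write $\E_\otimes$ for the expectation under which the
initial velocities are independent with law $f_0$.

\begin{lemma}\label{lem:xi}
For $t\le T$ and $k\le N/2$,
\[
\|\one_{t<\tau}u_1(X_t)\|_6\le C,\qquad\|\xi_t\|_4\le\frac C{\sqrt N},\qquad
\|\one_\Xi\,\E[\xi_t|\GG]\|_2\le C\frac{\sqrt k}N .
\]
\end{lemma}

\begin{proof}
The first bound is proved as in \eqref{six}. Indeed $|u_1|^6$ is convex and the diffusion
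matrix has decreased, while the drift has changed only by $\kappa_tU$, with $\kappa\le1/2$.

\step1 At time $0$, the variables $m$ and $\Sigma-\Sigma_0$ are $O(N^{-1/2})$ in $L^4$ and
have mean $O(1/N)$. In case (T) this is Rosenthal's inequality. In case (S) the mean is
estimated by \eqref{rho}. For the $L^4$ norm, split the sum into two halves. Each half has
law at most $C$ times a product law, and $|v_i|^2\le dN$ on $\SN$. Under $f_0$, the variable
$v\otimes v\,\one_{|v|^2\le dN}$ has mean $\Sigma_0+O(1/N)$, bounded variance and fourth
moment $O(N)$. Rosenthal's inequality applies again.

\step2 The quantities $m,\theta$ are constant before $\tau$. By \eqref{GSigma}, the matrix
$E_t=\Sigma(X_t)-\theta I-(\widetilde\Sigma_t-I)$ satisfies, before $\tau$,
\[
dE_t=-(4d-2\kappa_t)E_t\,dt+O(1/N)\,dt+dM_t,\qquad
\frac{d\langle M\rangle_t}{dt}\le\frac C{N^2}\sum|u_i|^4 .
\]
On $\KK$ we have $(\frac1N\sum|u_i|^4)^2\le\frac CN\sum|u_i|^6$. By Duhamel's formula and
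BDG, $\xi_t$ is therefore the product of $\one_{t<\tau}$ and a variable that is
$O(N^{-1/2})$ in $L^4$ with mean $O(1/N)$. Since $\Pb(\tau\le T)\le CN^{-3}$, we obtain the
second bound, and also $|\E\xi_t|\le C/N$.

\step3 Let $l=\lceil N/2\rceil$ and
$\bar\xi=\varrho_l\,\E[\xi_t|\omega_1,\dots,\omega_l]$. This is a symmetric function of
$\omega_1,\dots,\omega_l$, and
\[
\E_\otimes\bar\xi=\E\xi_t,\qquad\E_\otimes|\bar\xi|^2\le C/N,\qquad
\E_\otimes[\bar\xi|\GG]=\varrho_k\E[\xi_t|\GG].
\]
Under $\E_\otimes$, the centred conditional means of $\bar\xi$ given
$\lfloor l/k\rfloor$ disjoint blocks of $k$ particles are orthogonal and have equal norms.
Bessel's inequality gives $\E_\otimes|\varrho_k\E[\xi_t|\GG]|^2\le Ck/N^2$. It remains to
use $\varrho_k\le2\varrho_k^2$ on $\Xi$.
\end{proof}

\begin{prop}\label{prop:coupling}
Let $Z=X-Y$. Then
\[
\|Z_{T,[k]}\|_4\le C\sqrt{\eps k/N}\quad(k\le N),\qquad
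\|\one_\Xi\,\E[Z_{T,[k]}|\GG]\|_2\le C\sqrt\eps\,k/N\quad(k\le N/2).
\]
\end{prop}

\begin{proof}
Let $\bar\bA_t=\operatorname{diag}(A_t,\dots,A_t)$ and $\bD=\bA_t^{1/2}-\bar\bA_t^{1/2}$. Then
$Z_0=0$ and
\begin{equation}\label{Z}
\begin{gathered}
dZ^i=-\beta_tZ^i\,dt+\sqrt2\sum_RRZ^i\,dB^{i,R}+\one_{t<\tau}\,dJ^i,\\
dJ^i=\beta_tm\,dt-\sqrt2\sum_RRm\,dB^{i,R}-\frac{\sqrt2}N\sum_{j,R}Ru_j\,dB^{j,R}
+\sqrt2\sum_j\bD_{ij}\,dB^j .
\end{gathered}
\end{equation}
Put $\rho_t^2=k|\xi_t|^2+\one_{t<\tau}(k+|U_{[k]}|^2)/N$. By Lemma~\ref{lem:xi},
$\|\rho_t^2\|_2\le Ck/N$.

\step1 Let $t<\tau$. By \eqref{blocks}, the block $(i,j)$ of $\bA_t-\bar\bA_t$ equals
$\delta_{ij}$ times a deterministic linear function of $\xi_t$, up to
$O((1+|u_i||u_j|)/N)$. So the first $dk$ columns of $\bA_t-\bar\bA_t$ have total norm at
most $C\rho_t$. Choose an orthonormal basis of eigenvectors $e$ of $\bar\bA_t$, each
supported on one particle. If $\lambda\ge c$ is the eigenvalue of $e$, then
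\[
(\bA_t^{1/2}+\sqrt\lambda)\bD e=(\bA_t-\bar\bA_t)e .
\]
Therefore the first $dk$ columns of the symmetric matrix $\bD$ also have norm at most
$C\rho_t$. In particular $|(\bD^2)_{[k]}|\le C\rho_t^2$.

Next restrict the identity
$\bar\bA_t^{1/2}\bD+\bD\bar\bA_t^{1/2}=\bA_t-\bar\bA_t-\bD^2$ to the block $[k]$. The map
$Q\mapsto A_t^{1/2}Q+QA_t^{1/2}$ has a bounded inverse. Hence
\begin{equation}\label{Dk}
\bD_{[k]}=\operatorname{diag}\big(\ell_t(\xi_t),\dots,\ell_t(\xi_t)\big)+O(\rho_t^2),
\end{equation}
where $\ell_t$ is a deterministic linear map of bounded norm.

\step2 Consider a system of $k$ equations of the form in the first line of \eqref{Z}, started
at $0$. Suppose that the drift and the diffusion matrix of its forcing have norms at most
$\sigma_t$. We have $Z^i\cdot RZ^i=0$, and the homogeneous part contributes
$-2(d-1-\kappa_t)|Z|^2\,dt$ to $d|Z|^2$. For $q\in\{2,4\}$, It\^o's formula and Young's
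inequality give $\frac d{dt}\|Z\|_q^2\le-c\|Z\|_q^2+C\|\sigma_t\|_q^2$. Thus
\begin{equation}\label{lin}
\|Z_T\|_q\le C\sqrt\eps\,\sup_{t\le T}\|\sigma_t\|_q .
\end{equation}
For $Z_{[k]}$, Step 1 allows $\sigma_t=C\rho_t$. This proves the first estimate.

\step3 Take conditional expectations in \eqref{Z} given $\GG$. The stochastic integrals
against $B^j$ and $B^{j,R}$ with $j>k$ vanish. In the others, the integrand is replaced by
its conditional expectation, which is adapted. So $\one_\Xi\E[Z_{[k]}|\GG]$ solves a system
of the same form. Only the terms $j\le k$ remain in its forcing. By \eqref{Dk} we may take
\[
\sigma_t=C\one_\Xi\big(\sqrt k\,|\E[\xi_t|\GG]|+\E[\rho_t^2|\GG]\big).
\]
Lemma~\ref{lem:xi} gives $\|\sigma_t\|_2\le Ck/N$, and \eqref{lin} concludes.
\end{proof}

\section{Propagation of chaos for the marginals}\label{sec:local}

In the next lemma $\gamma$ is the standard Gaussian measure on $\R^j$. The vector $\zeta$
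consists of the first $j$ coordinates of a uniform point on the sphere of radius $\sqrt n$
in $\R^n$. For $\vartheta=(\sh,M)$, with $\sh\in\R^j$ and $M>-I$ symmetric, let
$r_\vartheta$ be the density of $\sh+(I+M)^{1/2}\zeta$ with respect to $\gamma$. Put
$\ell_\vartheta(z)=\sh\cdot z+\frac12(Mz\cdot z-\tr M)$, so that
$\|\ell_\vartheta\|_{L^2(\gamma)}\le|\vartheta|$.

\begin{lemma}\label{lem:gauss}
There are absolute constants $c_0,C>0$ such that, if $j\le c_0n$ and $|\vartheta|\le c_0$,
\[
\|r_\vartheta-1-\ell_\vartheta\|_{L^2(\gamma)}\le C(|\vartheta|^2+j/n).
\]
If $j\le c_0n$ and $I+M\ge\delta I$, then
$H(r_\vartheta\gamma|\gamma)\le C_\delta(1+|\vartheta|^2)$.
\end{lemma}

\begin{proof}
On $\{|z|^2<n\}$, the density $r_0(z)$ is proportional to $e^{g(|z|^2)}$, where
$g(x)=\frac x2+\frac{n-j-2}2\log(1-\frac xn)$. This concave function is maximal at $j+2$,
and $|g''|\le2/n$ on $[0,n/2]$. Thus $r_0=(\max r_0)(1-w)$ on $\R^j$, with
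$0\le w\le C(|z|^2-j-2)^2/n$. It follows that $\|w\|_{L^4(\gamma)}\le Cj/n$. Since
$\int r_0\,d\gamma=1$, we get $\|r_0-1\|_{L^4(\gamma)}\le Cj/n$.

Let $\bar r_\vartheta$ be the density of $\NN(\sh,I+M)$ with respect to $\gamma$. Direct
computation gives $\log\bar r_\vartheta=\ell_{\vartheta'}+b$, where $b$ is a constant,
\[
\vartheta'=\big((I+M)^{-1}\sh,\ I-(I+M)^{-1}\big),\qquad
|b|+|\vartheta'-\vartheta|\le C|\vartheta|^2 .
\]
Diagonalising $M$ shows that
$\int\exp(|\ell_{\vartheta'}|/(2|\vartheta'|))\,d\gamma\le C$. With
$|e^x-1-x|\le x^2e^{|x|}$, we deduce
\[
\|\bar r_\vartheta-1-\ell_\vartheta\|_{L^2(\gamma)}\le C|\vartheta|^2,\qquad
\|\bar r_\vartheta\|_{L^3(\gamma)}\le C .
\]
An affine change of variables and the Cauchy--Schwarz inequality give
\[
\|r_\vartheta-\bar r_\vartheta\|_{L^2(\gamma)}^2
\le\|r_0-1\|_{L^4(\gamma)}^2\|\bar r_\vartheta\|_{L^3(\gamma)}^{3/2}.
\]
This proves the first claim. Since $\zeta$ is centred with identity covariance,
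\[
H(r_\vartheta\gamma|\gamma)=H(r_0\gamma|\gamma)+\tfrac12\big(|\sh|^2+\tr M-\log\det(I+M)\big),
\]
which proves the second.
\end{proof}

\begin{prop}\label{prop:local}
For $k\le c_0n/d$,
\begin{equation}\label{local}
H(\Pi_kF^N_T|f_T^{\otimes k})\le C\Big(\frac{k^2}{N^2}+\chi_k^2\Big).
\end{equation}
Moreover
\begin{equation}\label{weak}
\Big|\int\log f_T\;d(\Pi_1F^N_T-f_T)\Big|\le\frac CN .
\end{equation}
\end{prop}

\begin{proof}
\step1 We describe the last smoothing step. On $\Omega_0$, the flow
$e^{\kappa\eps\Delta_\circ}$ sends $X_T$ to
\[
V=\mathbf m+\cos\Theta\;U+\sin\Theta\;|U|\,\mathbf e,\qquad\mathbf m=(m,\dots,m).
\]
Here $\mathbf e$ is a uniform unit tangent vector at $X_T$, and the angle
$\Theta\in[0,\pi]$ is independent of everything else. We have $\cos\Theta=y_{\kappa\eps}$,
where
\[
dy=-y\,dt+\sqrt{2(1-y^2)/n}\,dW,\qquad y_0=1 .
\]
For integers $q\ge1$, It\^o's formula gives
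$\frac d{dt}\E(1-y)^q\le C_q\E(1-y)^{q-1}$, so $\|1-y_t\|_q\le C_qt$. By BDG,
\begin{equation}\label{Theta}
\E\cos\Theta=\cs,\qquad\|\cos\Theta-\cs\|_q\le C_q\,\eps/\sqrt N .
\end{equation}
In particular $\|\sin^2\Theta/\sn^2-1\|_q\le C_q/\sqrt N$ and
$\E\sin^2\Theta/\sn^2=1+O(1/N)$.

Given $\Theta$ and all the $\omega_i$, the vector $(V-\cs Y_T)_{[k]}/\sn$ has law
$r_\vartheta\gamma$, with $j=dk$ and
\[
\sh=\frac1\sn\big(\cs Z_T+(1-\cs)\mathbf m+(\cos\Theta-\cs)U\big)_{[k]},\qquad
I+M=\frac{\sin^2\Theta}{\sn^2}\,\frac{dN\theta}n\,\bP_{[k]} .
\]
Set $\vartheta=0$ outside $\Omega_0$. By \eqref{blocks},
\[
M=\Big(\theta\,\frac{\sin^2\Theta}{\sn^2}-1\Big)I
+\frac{\sin^2\Theta}{\sn^2}\,O\Big(\frac{k+|U_{[k]}|^2}N\Big).
\]
On $\Omega_0$ the quantity $(k+|U_{[k]}|^2)/N$ is bounded, hence controlled by its square
root. Lemma~\ref{lem:xi}, Proposition~\ref{prop:coupling} and \eqref{Theta} now give
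\begin{equation}\label{vartheta}
\|\vartheta\|_4\le C\sqrt{k/N},\qquad\|\one_\Xi\,\E[\vartheta|\GG]\|_2\le Ck/N .
\end{equation}
For the second bound we also used
$\|\one_{\Omega_0^c}Z_{T,[k]}\|_2\le CN^{-3/4}\|Z_{T,[k]}\|_4$.

Define the events
\[
\Omega_1=\Omega_0\cap\{\varsigma(X_T)^2>6\kappa\}\cap\{|\cos\Theta-\cs|\le\sn^2/4\},\qquad
\Omega_2=\Omega_1\cap\{|\vartheta|\le c_0\}.
\]
Then $\Pb(\Omega_1^c)\le CN^{-3}$ and $\Pb(\Omega_2^c)\le Ck^2/N^2$. On $\Omega_1$ we have
$I+M\ge cI$. Indeed, a normal vector $x=(b+\lambda u_i)_i$ satisfies
\[
\sum_{i>N/2}|x_i|^2\ge\max\Big(6\kappa N\lambda^2,\ \frac N4|b|^2-\lambda^2|U|^2\Big)\ge c|x|^2,
\]
and therefore $\bP_{[k]}\ge cI$.

\step2 We estimate conditionally on $\GG$. Let $\NN_\GG=\NN(\cs Y_{T,[k]},\sn^2I)$. For
$i=1,2$, let $\mu_i$ be the conditional law of $V_{[k]}$ restricted to $\Omega_i$. Let
$r_*=d\mu_2/d\NN_\GG$ and $\Upsilon=\|r_*-1\|_{L^2(\NN_\GG)}$. After rescaling,
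$r_*=\E[\one_{\Omega_2}r_\vartheta|\GG]$. The map $\vartheta\mapsto\ell_\vartheta$ is linear,
and $\one_{\Omega_2^c}(1+|\vartheta|)\le C(\one_{\Omega_1^c}+|\vartheta|^2)$. So
Lemma~\ref{lem:gauss} gives $\Upsilon\le C$ and
\[
\Upsilon\le|\E[\vartheta|\GG]|+C\,\E\big[|\vartheta|^2+\one_{\Omega_1^c}\,\big|\,\GG\big]+Ck/N .
\]
By \eqref{vartheta},
\begin{equation}\label{Ups}
\|\one_\Xi\Upsilon\|_2\le Ck/N,\qquad\E\Upsilon^2\le C(k^2/N^2+\chi_k^2).
\end{equation}
Split $\mu_1=\mu_2+(\mu_1-\mu_2)$, and compare each part with the multiple of $\NN_\GG$
having the same mass. The first part costs at most $\Upsilon^2$. By convexity and
Lemma~\ref{lem:gauss}, the second costs at most
$C\,\E[\one_{|\vartheta|>c_0}(1+|\vartheta|^2)|\GG]\le C\,\E[|\vartheta|^4|\GG]$. Hence
\[
\E H(\mu_1|\NN_\GG)\le C(k^2/N^2+\chi_k^2).
\]

\step3 By Lemma~\ref{lem:Y} (ii),
$f_T^{\otimes k}=\E_\otimes\NN_\GG\ge\E[\NN_\GG/\varrho_k]$. Joint convexity gives
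\[
H(\E\mu_1|f_T^{\otimes k})\le\E H(\mu_1|\NN_\GG)+\E[\one_{\Omega_1}\log\varrho_k].
\]
The last term is at most $\E[\one_{\Omega_1}(\varrho_k-1)]\le\chi_k^2+\Pb(\Omega_1^c)$. By
\eqref{rep}, $\Pi_kF^N_T=\E\mu_1+\Pi_k\mu$, where $0\le\mu\le F^N_T$ has mass $O(N^{-3})$.
Compare these two terms with $(1-N^{-2})f_T^{\otimes k}$ and $N^{-2}f_T^{\otimes k}$
respectively. Subadditivity and Lemma~\ref{lem:exc} prove \eqref{local}.

\step4 Let $k=1$, $\phi=\log f_T$ and $\mu_*=\E[\one_\Xi\mu_2]\le\Pi_1F^N_T$. By \eqref{chi},
both the mass of $\Pi_1F^N_T-\mu_*$ and the entropy in \eqref{local} are $O(N^{-3/2})$. The
variational formula for the entropy and Lemma~\ref{lem:Y} (iii) give
\[
\int(\delta|\phi|-2\log N)_+\,d\Pi_1F^N_T\le CN^{-3/2}+\log(1+CN^{-2}).
\]
Therefore $\int|\phi|\,d(\Pi_1F^N_T-\mu_*)\le CN^{-3/2}\log N$. Finally,
\[
\int\phi\,d(\mu_*-f_T)=\E\Big[\one_\Xi\int(r_*-1)\phi\,d\NN_\GG\Big]
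+\E_\otimes\Big[(\one_\Xi\varrho_1-1)\int\phi\,d\NN_\GG\Big].
\]
The first term is at most $CN^{-1}\|\phi\|_{L^2(f_T)}$ in absolute value, by \eqref{Ups}.
For the second, $|\one_\Xi\varrho_1-1|\le2|\varrho_1-1|\le C(1+|v_1|^4)/N$. H\"older's
inequality bounds it by $CN^{-1}\|\phi\|_{L^3(f_T)}$. This proves \eqref{weak}.
\end{proof}

\section{Entropic chaos}\label{sec:ent}

The particle system has no noise in the $d+1$ conserved directions. We first measure how
much the processes $Y^i$ forget about the conserved quantities. In the next lemma the
$Y^i_0=v_i$ are independent with law $f_0$, and $\sq_l(\cdot|Y)$ is the conditional density
of $S_l=\sum_{i\le l}\mathsf t(v_i)$ given $Y=(Y^i_T)_{i\le l}$.

\begin{lemma}\label{lem:info}
For $l\ge2$, the variable $\iota=\log\big((l\eps)^{(d+1)/2}\sq_l(S_l|Y)\big)$ satisfies
$\E_\otimes|\iota|\le C$.
\end{lemma}

\begin{proof}
We drop the subscript $\otimes$. Let $\hat S=\E[S_l|Y]$. By Lemma~\ref{lem:Y} (i),
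$\E|S_l-\hat S|^2\le Cl\eps$. Let $g$ be the density of $\NN(\hat S,l\eps I)$. Then
\[
\E\log_+\frac{g(S_l)}{\sq_l(S_l|Y)}\le\E\frac{g(S_l)}{\sq_l(S_l|Y)}\le1,
\]
so $\E\iota_-\le C$. It remains to show that $\E\iota\le C$. In terms of the differential
entropy $\mathfrak h$, this means
\begin{equation}\label{hS}
\mathfrak h(S_l|Y)\ge\tfrac{d+1}2\log(l\eps)-C .
\end{equation}
Given $Y$, the $v_i$ are independent. Group them in pairs. The entropy power inequality
\cite{Stam} and the concavity of the logarithm give
$\mathfrak h(S_l|Y)\ge\frac{d+1}2\log\lfloor l/2\rfloor+\mathfrak h(S_2|Y^1_T,Y^2_T)$. So we
may assume $l=2$.

By Lemma~\ref{lem:Y} (i),
\[
\mathfrak h(v_1|Y^1_T)=\mathfrak h(v_1)+\mathfrak h(Y^1_T|v_1)-\mathfrak h(Y^1_T)
\ge\tfrac d2\log\eps-C .
\]
Let $z=v_1-v_2$ and $\sigma=z/|z|$. Then $|z|$ is a function of $S_2$, and
$dv_1dv_2=c|z|^{d-2}dS_2\,d\sigma$. Hence
\[
\mathfrak h(S_2|Y)+\mathfrak h(\sigma|S_2,Y)+(d-2)\E\log|z|\ge d\log\eps-C .
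\]
Let $\hat\sigma$ be the direction of $\hat z=Y^1_T-Y^2_T$, so that
$|z||\sigma-\hat\sigma|\le2|z-\hat z|$. Compare the conditional law of $\sigma$ with the
density proportional to $\exp(-|z||\sigma-\hat\sigma|/\sqrt\eps)$. This gives
\[
\mathfrak h(\sigma|S_2,Y)\le(d-1)\E\log(\sqrt\eps/|z|)+C .
\]
Since $f_0\in L^p$, we have $\E|\log|z||\le C$, and \eqref{hS} follows.
\end{proof}

\begin{prop}\label{prop:global}
We have $H(F^N_T|\psi\pi^N)\le C$. Consequently $H(F^N_T|[f_T^{\otimes N}])\le C$ in case
(S), and $H(F^N_T|f_T^{\otimes N})\le C$ in case (T).
\end{prop}

\begin{proof}
\step1 Let $\sk(x,\cdot)$ be the density of $e^{\kappa\eps\Delta_\circ}$, started at $x$,
with respect to the uniform probability measure $\sigma$ on the leaf of $x$. The operator
$\Delta_\circ$ satisfies the condition $CD(\rho,n)$ with $\rho=(n-1)/n$, see \cite{BGL}. So
the Fisher information of its heat kernel obeys $\mathcal I'\le-2\rho\mathcal I-2\mathcal I^2/n$.
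Hence $\mathcal I(t)\le n\rho/(e^{2\rho t}-1)$. Integrating over $[\kappa\eps,\infty)$,
\[
\int\sk\log\sk\,d\sigma\le-\frac n2\log(1-e^{-2\rho\kappa\eps})
\le-\frac n2\log(\rho\,\sn^2)\le1-n\log\sn .
\]
Let $\bar\sk(w,\cdot)$ be the density of $\NN(\cs w,\sn^2I)$ with respect to
$\gamma^{\otimes N}$:
\[
\log\bar\sk(w,y)=-dN\log\sn-\frac{\cs^2|y|^2-2\cs\,w\cdot y+\cs^2|w|^2}{2\sn^2}.
\]
Under $\sk(x,\cdot)\sigma$ we have $|y|=|x|$, and $y$ has mean $\cs x+(1-\cs)\mathbf m$. Also
$w\cdot\mathbf m=(w-x)\cdot\mathbf m+|\mathbf m|^2\ge-|w-x|^2/4$. Since $dN-n=d+1$, we obtain
\begin{equation}\label{kernel}
\int\sk(x,y)\log\frac{\sk(x,y)}{\bar\sk(w,y)}\,\sigma(dy)
\le1+\frac{|x-w|^2}{2\sn^2}+(d+1)\log\sn .
\end{equation}

\step2 Let $F'=\E[\one_{\Omega_0}\sk(X_T,\cdot)\sigma]$. By Lemmas~\ref{lem:rep} and
\ref{lem:exc}, it suffices to bound $H(F'|\psi\pi^N)$. Let $g$ be the law of the solution
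of \eqref{Y} at time $T$, started from $f_0$. By Lemma~\ref{lem:Y} (ii),
$\psi=\int\bar\sk(w,\cdot)\,g^{\otimes N}(dw)$.

In case (S), let $\mathcal J$ be the density of the law of $Y_T$ with respect to
$g^{\otimes N}$, evaluated at $Y_T$. Then
$\psi\ge\E[\one_{\Omega_0}\bar\sk(Y_T,\cdot)/\mathcal J]$. Joint convexity and
\eqref{kernel} give
\begin{equation}\label{J}
H(F'|\psi\pi^N)\le1+\frac{\E|Z_T|^2}{2\sn^2}
+\E\big[\one_{\Omega_0}\log(\sn^{d+1}\mathcal J)\big].
\end{equation}
In case (T) we argue on each leaf $\{S_N=x\}$. This leaf has weight $\sq_N(x)$ under $F^N_0$
and weight $\sq^\gamma_N(x)$ under $\pi^N$. Given $S_N=x$, the law of $Y_T$ has density
$\sq_N(x|\cdot)/\sq_N(x)$ with respect to $g^{\otimes N}$. We obtain \eqref{J} with
$\mathcal J=\sq_N(S_N|Y)/\sq_N^\gamma(S_N)$.

The second term in \eqref{J} is bounded, by Proposition~\ref{prop:coupling} with $k=N$.

\step3 We bound the last term in \eqref{J}. Under $\gamma^{\otimes N}$, the variables $m$
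and $dN\theta$ are independent, respectively Gaussian and $\chi^2$. Stirling's formula gives,
on $\KK$,
\[
-\log\big(N^{(d+1)/2}\sq^\gamma_N(S_N)\big)\le C\big(1+N|m|^2+N(\theta-1)^2\big).
\]
Case (T) thus follows from Lemmas~\ref{lem:xi} and \ref{lem:info}.

In case (S), let $l=\lfloor N/2\rfloor$ and $Y'=Y_{T,[l]}$. The sum of $\mathsf t$ over the
other initial velocities is $-S_l$. The pair $(Y',-S_l)$ has density
$\sq_l(S_l|Y')/\sq_N(0)$ with respect to $g^{\otimes l}\otimes\sq_{N-l}$. Consider the Markov
kernel that draws the other $N-l$ particles conditionally on this sum and then evolves them by
\eqref{Y}. It maps these two laws to the law of $Y_T$ and to $g^{\otimes N}$ respectively.
The function $x\mapsto x\log(1+\sn^{d+1}x)$ is convex. Therefore
\[
\E\log(1+\sn^{d+1}\mathcal J)\le\E\log\Big(1+\frac{\sn^{d+1}\sq_l(S_l|Y')}{\sq_N(0)}\Big)
\le C+C\,\E_\otimes\iota_+\le C,
\]
by Lemma~\ref{lem:llt}, the bound $\varrho_l\le C$, and Lemma~\ref{lem:info}.

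Finally, $Z_N(f_T)\le C$ by \eqref{marg} and Lemma~\ref{lem:Y} (iii). This gives the stated
consequence in case (S).
\end{proof}

Propositions~\ref{prop:local} and \ref{prop:global} also hold at $T=0$, directly from
\eqref{marg} and \eqref{rho}. In case (S), we apply \eqref{rho} to $f_t$ and use
Proposition~\ref{prop:global}. This yields
\begin{equation}\label{Hk}
H_k:=H(\Pi_kF^N_t|f_t^{\otimes k})\le C+C\log\frac N{N-k},\qquad k\le N-l_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1} (1)]
We use Marton's sequential coupling \cite{Mar}. For probability densities $g,f$, the
Cauchy--Schwarz inequality and $\int(\sqrt g-\sqrt f)^2\le H(g|f)$ give
\[
W_1(g,f)\le\int|v|\,|g-f|\le\Big(2\int|v|^2(g+f)\Big)^{1/2}H(g|f)^{1/2}.
\]
Couple the conditional law of $v_k$ given $v_1,\dots,v_{k-1}$ optimally with $f_t$, for
$k=1,2,\dots$ in turn. By the chain rule for the entropy, step $k$ costs at most
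$2\sqrt{d(H_k-H_{k-1})}$. It also costs at most $2\sqrt d$, a bound we use for the last
$l_0$ steps. By \eqref{Hk}, the other steps with $2^{-j-1}N<N-k\le2^{-j}N$ cost at most
$C\sqrt{2^{-j}N(1+j)}$ in total. Summing over $j$ gives $W_1\le C\sqrt N$.

Conversely, the $1$-Lipschitz function $|\sum v_i|$ vanishes on $\SN$. Its mean under
$f_t^{\otimes N}$ is at least $c\sqrt N$, because the fourth moment of $f_t$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (2)]
The first estimate is Proposition~\ref{prop:global}. Since $\Pi_1F^N_t$ and $f_t$ have the
same energy,
\begin{equation}\label{gap}
H(F^N_t|\gamma^N)-NH(f_t|\gamma)=H(F^N_t|[f_t^{\otimes N}])-\log Z_N(f_t)
+N\int\log f_t\;d(\Pi_1F^N_t-f_t).
\end{equation}
The three terms are bounded, by Proposition~\ref{prop:global}, \eqref{marg} and \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $k\le c_0n/d$, the upper bounds follow from \eqref{local} and \eqref{chi}. For larger $k$
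they follow from \eqref{Hk} in case (S), and from Proposition~\ref{prop:global} in case (T).

For the lower bound, let $\phi=|v_1+\dots+v_k|^2/k$. Under $f_t^{\otimes k}$ it has mean $d$
and second moment at most $C$. On $\SN$, symmetry and $\sum v_i=0$ show that its mean under
$F^N_t$ is $d-d\frac{k-1}{N-1}$. For $\lambda>0$, the variational formula gives
\[
H_k\ge-\lambda\int\phi\,dF^N_t-\log\int e^{-\lambda\phi}f_t^{\otimes k}
\ge\lambda d\,\frac{k-1}{N-1}-C\lambda^2 .
\]
We optimise in $\lambda$.

For the $W_2$ bound, repeat the proof of the first estimate of
Proposition~\ref{prop:coupling} with $\kappa=0$ and with $\tau=\infty$ on $\{X_0\in\KK\}$. No
stopping is needed there, because $\bA\ge0$. Then $Y_T\sim f_T^{\otimes N}$ and
$\E|X_T-Y_T|^2\le C$. On $\{X_0\in\KK\}$ the process $X$ is the true particle system. On
the complement, replace $X$ by the true system. By the Cauchy--Schwarz inequality, this costs
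at most $CN\,\Pb(X_0\notin\KK)^{1/2}\le C$.
\end{proof}

\begin{rem}\label{rem:opt}
(a) Let $f_0$ be uniform on the ball of radius $\sqrt{d+2}$. At $t=0$, the first and last
terms on the right of \eqref{gap} vanish. The variance of $|v|^2$ is $4d/(d+4)$ under $f_0$
and $2d$ under $\gamma$. By Lemma~\ref{lem:llt}, \eqref{gap} tends to
$\frac12\log\frac2{d+4}\ne0$. So the rate $1/N$ is attained.

(b) Let $f_0\in\mathbf P_6\cap L^p$. The decomposition at the end of the proof of
Lemma~\ref{lem:llt} shows that, along a subsequence, $N(\varrho_1-1)$ converges pointwise to
$-\frac12\Lambda^{-1}\mathsf t\cdot\mathsf t$ plus an affine function of $\mathsf t$. At
$t=0$ we have $H_1\ge\int(\sqrt{\varrho_1}-1)^2f_0$. By Fatou's lemma, $H_1=O(N^{-2})$ forces
$f_0\in\mathbf P_8$.
\end{rem}

\section{Entropy production and convergence to equilibrium}\label{sec:lsi}

In this section integrals are taken with respect to $\gamma^N$, gradients are tangent to
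$\SN$, and constants depend only on $d$ and $\nu$ unless stated otherwise. Let
$\Ent(u^2)=\int u^2\log(u^2/\int u^2)$, and put
\[
\Phi=\tr\big(\Sigma(dI-\Sigma)\big),\qquad
\EE_\nu(u)=\int\Phi^{\nu/2}\,\bA\nabla u\cdot\nabla u .
\]
With $\omega=d-\lambda_{\max}(\Sigma)$, we have $d\omega\le\Phi\le2d\omega$. So $\Phi$
vanishes exactly on collinear configurations, and $\bA\ge\frac\Phi{2d}\bP$.

Lemma~\ref{lem:symbol} gives $D^N_0(g^2\gamma^N)\ge4\EE_0(g)$. For a tangent vector $W$, the
pairs with $|v_i-v_j|^2\le\omega/2$ contribute at most $\frac\omega2|W|^2$ to the quadratic
form of that lemma, which is at most half of its value. Keeping only the other pairs, we get
\begin{equation}\label{DE}
D^N_\nu(g^2\gamma^N)\ge c\,\EE_\nu(g).
\end{equation}

\begin{lemma}\label{lem:stam}
Let $u$ be smooth with $\int u^2=1$, let $W=\nabla u$, and let $K$ be as in
Lemma~\ref{lem:symbol}. In any orthonormal basis of $\R^d$, set
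\[
\bar\sigma_\alpha=\int\Sigma_{\alpha\alpha}u^2,\qquad
j_\alpha=2-\bar\sigma_\alpha+\frac{4dN}{(N-1)(n-1)}\int\sum_iw_{i\alpha}^2 .
\]
Then, for $N\ge3$,
\[
\Ent(u^2)\le\frac{N-1}2\sum_\alpha\log j_\alpha,\qquad j_\alpha\bar\sigma_\alpha\ge1,\qquad
4\int K_{\alpha\alpha}^2\ge(N-1)^2(\bar\sigma_\alpha-1)^2 .
\]
\end{lemma}

\begin{proof}
Extend $u$ homogeneously of degree $0$ to the space $\{\sum x_i=0\}\simeq(\R^{N-1})^d$. Let
$\Gamma$ be the standard Gaussian density on it, and let $x_\alpha\in\R^{N-1}$ be the $d$
groups of coordinates. The density $u^2\Gamma$ gives $|x_\alpha|^2$ the mean
$(N-1)\bar\sigma_\alpha$. Integration by parts yields
\[
2\int uK_{\alpha\alpha}=\int x_\alpha\cdot\nabla_\alpha(u^2)\,\Gamma\,dx=(N-1)(\bar\sigma_\alpha-1).
\]
The Cauchy--Schwarz inequality gives the third claim. Since
$\int|x|^{-2}\Gamma\,dx=1/(n-1)$, the Fisher information of $u^2\Gamma$ in the variable
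$x_\alpha$ is
\[
\int|2\nabla_\alpha u-x_\alpha u|^2\,\Gamma\,dx=(N-1)j_\alpha .
\]
The second claim is then the Cram\'er--Rao inequality. For the first, use Stam's inequality
\cite{Stam}: a density $f$ on $\R^D$ with Fisher information $\mathcal I(f)$ satisfies
$\int f\log f\le\frac D2\log\frac{\mathcal I(f)}{2\pi eD}$. Apply it to $u^2\Gamma$ after
multiplying each $x_\alpha$ by $\sqrt{j_\alpha}$.
\end{proof}

\begin{lemma}\label{lem:cells}
\begin{enumerate}[(i)]
\item Let $\Sigma_*\ne I$ be nonnegative, of trace $d$ and of rank at least two. There are a
neighbourhood $\mathcal U$ of $\Sigma_*$ and $c>0$, depending on $\Sigma_*$, such that for
large $N$ and smooth $u$ supported in $\{\Sigma\in\mathcal U\}$,
\[
\Ent(u^2)+cN\int u^2\le\frac2{d-1}\EE_0(u).
\]
\item There are $r_0,c>0$ such that for large $N$, all $r\le r_0$, and smooth $u$ supported
in $\{r/4\le\Phi\le r\}$,
\[
\Ent(u^2)+cN\int\Phi^{\nu/2-1}u^2\le\frac2{d-1}\EE_\nu(u).
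\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise there is a sequence with $N\to\infty$, $\int u^2=1$, supports shrinking to
$\Sigma_*$, and $\frac2{d-1}\EE_0(u)\le\Ent(u^2)+o(N)$. Work in an eigenbasis of $\Sigma_*$,
with eigenvalues $\sigma_\alpha<d$. By \eqref{defA} and Lemma~\ref{lem:stam},
\[
(1-o(1))\sum_\alpha\Big[(d-\sigma_\alpha)(j_\alpha-2+\bar\sigma_\alpha)+(\bar\sigma_\alpha-1)^2\Big]
\le\frac4N\EE_0(u)\le(d-1)\frac{N-1}N\sum_\alpha\log j_\alpha+o(1).
\]
Thus the $j_\alpha\ge1/d$ are bounded. Along a subsequence they converge to limits, still
denoted $j_\alpha$, which satisfy $j_\alpha\sigma_\alpha\ge1$ and
\[
\sum_\alpha(d-\sigma_\alpha)j_\alpha-d(d-1)\le(d-1)\sum_\alpha\log j_\alpha .
\]
Suppose that $j_1$ is the largest. Using $\sum\sigma_\alpha=d$, the left-hand side equals
\begin{align*}
\sum_{\alpha\ge2}\big[d(j_\alpha-1)+\sigma_\alpha(j_1-j_\alpha)\big]
&\ge\sum_{\alpha\ge2}\Big[d(j_\alpha-1)+\frac{j_1}{j_\alpha}-1\Big]\\
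&\ge\sum_{\alpha\ge2}\Big[d\log j_\alpha+\log\frac{j_1}{j_\alpha}\Big]
=(d-1)\sum_\alpha\log j_\alpha .
\end{align*}
So equality holds throughout, which forces $j_\alpha=1$ for all $\alpha$. Then all
$\sigma_\alpha\ge1$, and $\Sigma_*=I$. This is a contradiction.

(ii) The function $\Phi=(\tr\Sigma)^2-|\Sigma|^2$ is a quartic form, with Euclidean gradient
$(\frac4N(dI-\Sigma)v_i)_i$. By \eqref{defA} and the Cauchy--Schwarz inequality, for tangent
$W$,
\begin{equation}\label{Phi}
|\nabla\Phi|^2\le\frac{16d}N\Phi,\qquad|\nabla\Phi\cdot W|^2\le\frac{16}N\Phi\,\bA W\cdot W .
\end{equation}
The Laplace--Beltrami operator of $\SN$ gives
\[
\Delta\Phi=4d(d-1)\frac{N-2}N-\frac{4(n+3)}{dN}\Phi .
\]
For large $N$, this is at least $1$ where $\Phi\le1$. Let $\int u^2=1$ and
$x=\EE_0(u)/N$. Then
\[
1\le\int u^2\Delta\Phi=-2\int u\nabla u\cdot\nabla\Phi\le8\sqrt{rx},
\]
so $x\ge1/(64r)$. Next, $\bA\ge\frac r{8d}\bP$ on the support of $u$. Hence
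$j_\alpha\le2+Cx/r\le Cx^2$, and $\Ent(u^2)\le CN\log(Cx^2)$. On the other hand,
\[
\EE_\nu(u)\ge(r/4)^{\nu/2}Nx\ge cNx^{1-\nu/2}\ge c'Nr^{\nu/2-1}.
\]
Since $\nu<2$ and $x\ge1/(64r_0)$, the claim follows for small $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\step1 We localise. Fix $0<\delta<1/2$; constants may now depend on $\delta$. By compactness
and Lemma~\ref{lem:cells}, there are smooth functions $\phi_j(\Sigma)\ge0$, $j\ge0$,
independent of $N$, with bounded overlap and $\sum\phi_j^2=1$ on $\{\Phi>0\}$, as follows.
The function $\phi_0$ is supported in $\{|\Sigma-I|\le\delta\}$. Finitely many others are
supported in neighbourhoods from (i). The rest are dyadic cutoffs in $\Phi$, as in (ii). By
\eqref{Phi}, $\sum|\nabla\phi_j|^2\le C/(N\Phi)$. For large $N$, the function $1/\Phi$ is
integrable, by the Wishart estimate in the proof of Lemma~\ref{lem:apriori} (iii).

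Let $g>0$ be smooth with $\int g^2=1$. Set
\[
u=g-1,\qquad u_j=\phi_ju,\qquad Q=\int(1-\phi_0^2)\,\Phi^{\nu/2-1}u^2 .
\]
We have $\int u^2\le\min(2,\Ent(g^2))$ and $\int(1-\phi_0^2)u^2\le CQ$. Since
$\sum\phi_j\nabla\phi_j=0$,
\begin{equation}\label{ims}
\sum_j\EE_\nu(u_j)=\EE_\nu(g)+\int u^2\Phi^{\nu/2}\sum_j\bA\nabla\phi_j\cdot\nabla\phi_j
\le\EE_\nu(g)+\frac CN\big(Q+\Ent(g^2)\big).
\end{equation}
The sharp logarithmic Sobolev inequality on $\SN$ reads
$\Ent(w^2)\le\frac{2dN}n\int|\nabla w|^2$, see \cite{BGL}. Apply it to $1+u_0$, noting that
$\bA\ge(d-1-\delta)\bP$ on the support of $\phi_0$. Apply Lemma~\ref{lem:cells} to the other
$u_j$. We get
\begin{equation}\label{sumcells}
\Ent((1+u_0)^2)+\sum_{j\ge1}\Ent(u_j^2)+cNQ\le L\sum_j\EE_\nu(u_j).
\end{equation}
Here $L$ is bounded uniformly in $N$, and $L=\frac{2dN}{n(d-1-\delta)}$ if $\nu=0$.

\step2 We glue the entropies. Let $\Psi(x)=(1+x)^2\log(1+x)^2-(1+x)^2+1$ for $x\ge-1$, so
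that $\Ent(g^2)=\int\Psi(u)$. We have $\Psi'(x)/(2x)\le C+\log_+x^2$. Integrating
$y\mapsto\frac d{dy}\Psi(\sqrt y\,u)$ from $\phi_0^2$ to $1$ gives
\[
\Psi(u)\le\Psi(u_0)+(1-\phi_0^2)u^2(C+\log_+u^2).
\]
Let $a_0=\int(1+u_0)^2$. Then $|a_0-1|\le\int(1-\phi_0^2)(2|u|+u^2)$, so $(a_0-1)^2\le CQ$.
Therefore
\[
\int\Psi(u_0)=\Ent((1+u_0)^2)+a_0\log a_0-a_0+1\le\Ent((1+u_0)^2)+CQ .
\]
For $j\ge1$, the bound $\int u_j^2\le2$ gives
$\int u_j^2\log_+u_j^2\le\Ent(u_j^2)+C\int u_j^2$. Also
$\phi_j^2\log\phi_j^{-2}\le\phi_j^2\log N+1/N$. Using the bounded overlap, we obtain
\[
\Ent(g^2)\le\Ent((1+u_0)^2)+\sum_{j\ge1}\Ent(u_j^2)+CQ\log N+\frac CN\Ent(g^2).
\]
Combine this with \eqref{ims} and \eqref{sumcells}. For large $N$, the term $cNQ$ absorbs the
other multiples of $Q$, and
\[
(1-C/N)\Ent(g^2)\le L\,\EE_\nu(g).
\]
By \eqref{DE}, $\liminf\lambda_{N,\nu}>0$. For $\nu=0$ we use $D^N_0\ge4\EE_0$ and let
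$\delta\to0$. This gives $\liminf\lambda_N\ge2(d-1)$.

\step3 We show that $\lambda_{N,\nu}>0$ for each fixed $N$. Multiply the vector fields in
\eqref{fields} by $|v_i-v_j|^2$. The resulting fields are analytic, and their Dirichlet form
is at most $C_ND^N_\nu(g^2\gamma^N)$. They span the tangent space at every non-collinear
configuration, and everywhere if $N=2$.

If $N\ge3$, a collinear configuration contains indices with $v_i\ne v_j$ and
$v_k\ne(v_i+v_j)/2$. Rotating the pair $(i,j)$ makes it non-collinear. The rank of the Lie
algebra generated by analytic fields is constant along their orbits \cite{Ngn}. So
H\"ormander's bracket condition holds everywhere. By the subelliptic estimate \cite{Hor}, the
Dirichlet form plus $\int g^2$ controls $\|g\|_{H^s}^2$ for some $s>0$. This gives a Sobolev
inequality. By compactness and the connectedness of $\SN$, it also gives a Poincar\'e
inequality. Together these imply a logarithmic Sobolev inequality \cite{BGL}.

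\step4 Let $\lambda=\limsup\lambda_N$. We use data with distant tails, in the spirit of
\cite{BC}. By Theorem~\ref{thm1} (2), $H(f_t|\gamma)\le e^{-\lambda t}H(f_0|\gamma)$ for every
$f_0\in\mathbf P_6\cap L^p$. Let $0<b<1$ and $q=bd/R^2$, with $R$ large. Take
\[
f_0=\big((1-q)\delta_0+q\,\sigma_R\big)*\NN(0,(1-b)I),
\]
where $\sigma_R$ is uniform on the sphere of radius $R$. For radial data, \eqref{landau} is
the Ornstein--Uhlenbeck flow with generator $(d-1)\mathcal O$. The second component of this
mixture has mass $O(R^{-2})$ and entropy $O(\log R)$. Hence
\[
\lim_{R\to\infty}H(f_t|\gamma)=-\frac d2\log\big(1-be^{-2(d-1)t}\big).
\]
Letting $b\to0$ gives $\lambda\le2(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (3)]
By Theorem~\ref{thm3} and approximation by smooth positive densities,
\[
H(F^N_t|\gamma^N)\le e^{-\lambda_Nt}H(F^N_0|\gamma^N).
\]
By Theorem~\ref{thm1} (2), the right-hand side is at most $CNe^{-\lambda_Nt}$. Finally
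$W_1^2\le NW_2^2$, and Talagrand's inequality on the sphere \cite{BGL} gives
$W_2^2(F,\gamma^N)\le\frac{2dN}nH(F|\gamma^N)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} J. M. Altschuler, S. Chewi, Shifted composition III: local error framework for
KL divergence, arXiv:2412.17997.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion
operators}, Springer, 2014.
\bibitem{BC} A. V. Bobylev, C. Cercignani, On the rate of entropy production for the
Boltzmann equation, J. Stat. Phys. 94 (1999).
\bibitem{Car} K. Carrapatoso, Propagation of chaos for the spatially homogeneous Landau
equation for Maxwellian molecules, Kinet. Relat. Models 9 (2016); arXiv:1212.3724.
\bibitem{Car2} K. Carrapatoso, Quantitative and qualitative Kac's chaos on the Boltzmann's
sphere, Ann. Inst. H. Poincar\'e Probab. Stat. 51 (2015).
\bibitem{CFGJW} J. A. Carrillo, X. Feng, S. Guo, P.-E. Jabin, Z. Wang, Relative entropy method
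for particle approximation of the Landau equation for Maxwellian molecules, arXiv:2408.15035.
\bibitem{Des} L. Desvillettes, Some remarks about the link between the Fisher information and
Landau or Landau-Fermi-Dirac entropy dissipation, arXiv:2401.02877.
\bibitem{DV} L. Desvillettes, C. Villani, On the spatially homogeneous Landau equation for
hard potentials II, Comm. Partial Differential Equations 25 (2000).
\bibitem{DF} P. Diaconis, D. Freedman, A dozen de Finetti-style results in search of a theory,
Ann. Inst. H. Poincar\'e Probab. Stat. 23 (1987).
\bibitem{Ein} A. Einav, A counter example to Cercignani's conjecture for the $d$ dimensional
Kac model, arXiv:1204.6031.
\bibitem{FLW} X. Feng, C. Liu, Z. Wang, Uniform-in-time relative entropy estimates for Kac's
approximation of the Landau equation, arXiv:2608.29815.
\bibitem{FW} X. Feng, Z. Wang, Quantitative Kac's particle approximation for the Landau
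equation with Coulomb interactions, arXiv:2612.05077.
\bibitem{FG} N. Fournier, A. Guillin, From a Kac-like particle system to the Landau equation
for hard potentials and Maxwell molecules, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem{FG2} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of
the empirical measure, Probab. Theory Related Fields 162 (2015).
\bibitem{GGP} J. Grass, A. Guillin, C. Poquet, Sharp propagation of chaos for McKean-Vlasov
equation with non constant diffusion coefficient, arXiv:2410.20874.
\bibitem{Gue} H. Gu\'erin, Solving Landau equation for some soft potentials through a
probabilistic approach, Ann. Appl. Probab. 13 (2003). See also \cite[Theorem 2]{FG}.
\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119
(1967).
\bibitem{Kac} M. Kac, Foundations of kinetic theory, Proc. Third Berkeley Symposium, vol. III,
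1956.
\bibitem{KL} M. Kiessling, C. Lancellotti, On the master-equation approach to kinetic theory:
linear and nonlinear Fokker--Planck equations, Transport Theory Statist. Phys. 33 (2004).
\bibitem{Lac} D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean
field diffusions, arXiv:2105.02983.
\bibitem{LL} D. Lacker, L. Le Flem, Sharp uniform-in-time propagation of chaos, Probab. Theory
Related Fields 187 (2023).
\bibitem{Mar} K. Marton, A simple proof of the blowing-up lemma, IEEE Trans. Inform. Theory 32
(1986).
\bibitem{MM} S. Mischler, C. Mouhot, Kac's program in kinetic theory, Invent. Math. 193 (2013).
\bibitem{Nag} S. V. Nagaev, Large deviations of sums of independent random variables, Ann.
Probab. 7 (1979).
\bibitem{Ngn} T. Nagano, Linear differential systems with singularities and an application to
transitive Lie algebras, J. Math. Soc. Japan 18 (1966).
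\bibitem{Rou} M. Rousset, A $N$-uniform quantitative Tanaka's theorem for the conservative
Kac's $N$-particle system with Maxwell molecules, preprint, 2014.
\bibitem{Stam} A. J. Stam, Some inequalities satisfied by the quantities of information of
Fisher and Shannon, Information and Control 2 (1959).
\bibitem{Str} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and
decay of solutions of wave equations, Duke Math. J. 44 (1977).
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional diffusion processes},
Springer, 1979.
\bibitem{VilM} C. Villani, On the spatially homogeneous Landau equation for Maxwellian
molecules, Math. Models Methods Appl. Sci. 8 (1998).
\bibitem{VilC} C. Villani, Cercignani's conjecture is sometimes true and always almost true,
Comm. Math. Phys. 234 (2003).
\end{thebibliography}

\end{document}
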